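\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\med}{\mathsf{median}}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\sth}[1]{\left\{#1\right\}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{A short proof of the optimality guarantee for adversarially robust clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the clustering of sub-Gaussian mixtures with adversarial outliers. Jana, Yang and Kulkarni showed that Euclidean labeling, alternated with coordinatewise medians, reaches the optimal mislabeling rate in two iterations from a weak initialization. We give a short, self-contained proof of their theorem. Its only probabilistic step is a union bound on averages of the noise over subsets of the sample. This one bound controls the labeling step, controls the median step, and yields the sharp exponent. The constants are explicit, and the error bound and the failure probability are both slightly smaller than in the original statement.
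\end{abstract}

\section{Introduction}

\subsection{Problem}

Suppose that $n$ points are scattered around $k$ unknown centroids, which are at least $\Delta$ apart, with sub-Gaussian noise of scale $\sigma$. The minimax proportion of mislabeled points is then $\exp\{-(1+o(1))\Delta^2/(8\sigma^2)\}$, and the Lloyd algorithm attains it under suitable separation and initialization conditions \cite{LZ}. One distant outlier, however, can ruin a cluster mean. The $k$-medians-hybrid algorithm of \cite{JKY} replaces the mean by the coordinatewise median. The main result of that paper, its Theorem~2, states that this algorithm keeps the minimax rate even if an adversary adds almost as many points as the smallest cluster contains.

The original proof consists of three separate arguments. The labeling step is handled by a binomial Chernoff bound and an eigenvalue bound for sample covariance matrices. The estimation step is handled by interlacing and concentration of order statistics, through an intermediate median. The sharp exponent requires a further pointwise decomposition of the error, followed by Markov's inequality in two regimes.

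We replace all three by one bound on the average of any $m$ noise vectors. It is used as follows.
\begin{itemize}
\item First, if $m$ points of one cluster receive the same wrong label, then their average lies on the wrong side of a bisector. Hence $m$ noise vectors have a large average, which limits $m$.
\item Second, if correct points exceed half of an estimated cluster by $m$, then in every coordinate $m$ of them lie at or beyond the median. Hence the error of the median is dominated by averages of $m$ noise coordinates.
\item Finally, the first observation loses nothing in the leading constant. Solving it for $m$ gives the optimal rate.
\end{itemize}

Section~\ref{sec:method} recalls the algorithm and Section~\ref{sec:main} states the theorem. Section~\ref{sec:sketch} states the key lemma and outlines its use. The complete proof is in Appendices~\ref{app:main} and~\ref{app:tech}.

\subsection{Related works}

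The algorithm and the theorem are due to \cite{JKY}. From that paper and \cite{LZ} we keep the plan of alternating between the accuracy of the labels and that of the centroids. Both papers also take union bounds over all $2^n$ subsets of the sample, for order statistics and for sums respectively. The closest later work that we know is \cite{JFK}. It treats a trimmed mean update under general tail conditions, for bounded $k$ and dimension, and does not contain the theorem considered here.

Our tools have precedents. In their analysis of the Lloyd algorithm, \cite{KK} bound the mean of an arbitrary subset of a cluster, and use that an average of misassigned points is itself misassigned. Uniform control of subset means is the idea behind resilience in robust estimation \cite{SCV}. Union bounds that depend on the size of the subset are used by \cite{FC1,FC2} to obtain exponential error rates for semidefinite relaxations. The norm inequality in Lemma~\ref{lmm:tail}, and the Gaussian averaging that proves it, come from \cite{HKZ}. Our contribution is to show that a size-dependent bound on subset averages, in which the subset may vary with the coordinate, suffices for the whole theorem. The proof below does not invoke any of these works.

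\section{Methodology}\label{sec:method}

\noindent\textbf{Notation:} We write $[k]=\{1,\dots,k\}$ and $\|\cdot\|$ for the Euclidean norm. The median of $N$ real numbers is the $\lceil N/2\rceil$-th largest. We only use that at most $N/2$ of the numbers lie strictly below it and at most $N/2$ lie strictly above it. For vectors, $\med$ acts on each coordinate.

The $k$-medians-hybrid algorithm alternates two steps on the entire input, outliers included.
\begin{itemize}
\item \emph{Estimation step:} set $\hat\theta_h^{(s)}=\med\{Y_i:\hat z_i^{(s)}=h\}$ for each $h\in[k]$.
\item \emph{Labeling step:} let $\hat z_i^{(s+1)}$ be any $h\in[k]$ that minimizes $\|Y_i-\hat\theta_h^{(s)}\|$.
\end{itemize}
It starts either from labels $\hat z^{(0)}$ or from centroids $\hat\theta_1^{(0)},\dots,\hat\theta_k^{(0)}$. The iterations are numbered as in \cite[Section IV-A]{JKY}.

\section{Main results}\label{sec:main}

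\subsection{Sub-Gaussian mixture model}

Fix $k\ge2$, centroids $\theta_1,\dots,\theta_k\in\reals^d$ and labels $z\in[k]^n$. The uncorrupted data are $Y_i=\theta_{z_i}+w_i$, $i\in[n]$, where the $w_i$ are independent and
\begin{equation}\label{eq:subg}
\EE\, e^{\langle a,w_i\rangle}\le e^{\sigma^2\|a\|^2/2}\qquad\text{for all }a\in\reals^d.
\end{equation}
An adversary sees these data and appends $n^{\out}$ arbitrary points $Y_{n+1},\dots,Y_{n+n^{\out}}$. The loss is $\ell(\hat z,z)=\frac1n|\{i\in[n]:\hat z_i\ne z_i\}|$.

\subsection{Optimality guarantees for mislabeling proportion}

Let $n_g^*=|\{i\in[n]:z_i=g\}|$ and $n_{gh}^{(s)}=|\{i\in[n]:z_i=g,\ \hat z_i^{(s)}=h\}|$. Let $n_g^{(s)}$ be the size of the $g$-th estimated cluster at iteration $s$. As in the proofs of \cite{JKY}, this size includes any outliers in that cluster. The model parameters are
\[
\alpha=\min_g\frac{n_g^*}{n},\qquad
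\Delta=\min_{g\ne h}\|\theta_g-\theta_h\|,\qquad
\snr=\frac{\Delta}{2\sigma},
\]
and the labels and centroids are assessed by
\[
H_s=\min_g\frac{n_{gg}^{(s)}}{\max\{n_g^*,n_g^{(s)}\}},\qquad
\Lambda_s=\frac1\Delta\max_g\|\hat\theta_g^{(s)}-\theta_g\|.
\]

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1]$ and assume $\sqrt\delta\cdot\snr\sqrt{\alpha/d}\ge25$. With probability at least $1-2e^{-n/k}-2e^{-\snr\sqrt d}$, the following holds for every choice of $n^{\out}\le n\alpha(1-\delta)$ outliers and every initialization. If the initial labels, or the initial centroids, satisfy respectively
\begin{equation}\label{eq:init}
H_0\ge\frac12+\frac{1}{\big(\snr\sqrt{\alpha/d}\big)^2}
\qquad\text{or}\qquad
\Lambda_0\le\frac12-\frac{3}{\sqrt\delta\cdot\snr\sqrt{\frac{\alpha}{1+dk/n}}},
\end{equation}
then, simultaneously for all $s\ge2$,
\begin{equation}\label{eq:rate}
\ell(\hat z^{(s)},z)\le\exp\sth{-\frac12\pth{1-\frac{8}{(\snr/\sqrt d)^{1/2}}}(\snr)^2}.
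\end{equation}
Under the first condition in \eqref{eq:init}, the bound also holds for $s=1$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem~\ref{thm:main} implies \cite[Theorem 2]{JKY} with the constants $C=25$, $c_0=4$, $c_1=1$, $c_2=3$ and $c_4=8$. The separation and initialization conditions are the same. The original error bound is \eqref{eq:rate} with $\snr/\sqrt d$ replaced by the smaller quantity $\sqrt\delta\cdot\snr\sqrt{\alpha/d}$, so it is weaker. The original theorem also assumes $n\alpha\ge c_0\log n$. Since $n/k\ge n\alpha$, our failure probability is then at most $2n^{-4}+2e^{-\snr}$, which is below the original
\[
4(k^2+k)n^{-4}+16dn^4e^{-0.3n}+2k^2e^{-\snr/4}.
\]
The pseudocode in \cite[Algorithm 1]{JKY} counts initial labels as iteration $1$ instead of $0$. The last sentence of Theorem~\ref{thm:main} covers that numbering too.
\end{remark}

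\section{Proof sketch of the main result}\label{sec:sketch}

From now on we rescale so that $\sigma=1$, and write $S=\snr=\Delta/2$. We track the centroid error and the margin by which correct points hold a majority:
\[
D_s=\max_g\|\hat\theta_g^{(s)}-\theta_g\|=2S\Lambda_s,\qquad
M_s=\min_g\pth{n_{gg}^{(s)}-\tfrac12n_g^{(s)}}.
\]
Given $t>0$, define for $p\in\{1,d\}$ and real $m\in(0,n]$
\[
\rho_p(m)=\sqrt{\frac dm}+\sqrt{\frac{2t}{m}+2p\log\frac{6n}{m}}.
\]
This is our bound on an average of $m$ noise terms. It decreases in $m$, and by Cauchy--Schwarz
\begin{equation}\label{eq:rho}
\rho_p(m)^2\le3\pth{\frac{d+t}{m}+p\log\frac{6n}{m}}.
\end{equation}

\begin{lemma}\label{lmm:step}
For each $t>0$ there is an event of probability at least $1-2e^{-t}$, determined by $w_1,\dots,w_n$, on which every run of the algorithm has the following properties.
\begin{enumerate}
\item[(i)] At a labeling step, if $g\ne h$ and $n_{gh}^{(s+1)}\ge1$, then $S-D_s\le\rho_1(n_{gh}^{(s+1)})$.
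\item[(ii)] At an estimation step, if $M_s>0$, then $D_s\le\rho_d(\lceil M_s\rceil)$.
\end{enumerate}
\end{lemma}

By (ii), a small majority gives accurate centroids. By (i), even rough centroids restore that majority. The two conditions in \eqref{eq:init} are two entry points into this cycle. Once the centroids are accurate, (i) reads $(1-o(1))S\le\sqrt{2\log(n/n_{gh})}$, which is the optimal rate. Appendix~\ref{app:main} gives the details.

\appendices

\section{Proof of Theorem~\ref{thm:main} and Lemma~\ref{lmm:step}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
x=\frac{S}{\sqrt d},\qquad q=\sqrt{\frac{1+dk/n}{\delta\alpha}},\qquad t=\min\sth{\frac nk,\ dx},
\]
and note that $dx=S\sqrt d=S^2/x$. We work on the event of Lemma~\ref{lmm:step}, which has the required probability. The hypothesis reads $\delta\alpha x^2\ge625$. Together with $k\le1/\alpha$ and $1+dk/n\le2d$, it gives
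\begin{equation}\label{eq:basic}
x\ge25,\qquad \log(6x^4)\le x,\qquad k\le\frac1{\delta\alpha}\le\min\{q^2,x^2\},\qquad q\le\frac S{15}.
\end{equation}
Consider the three statements
\[
(\mathrm A_s)\ \ M_s\ge n/x^2,\qquad\quad
(\mathrm B_s)\ \ D_s\le3S/\sqrt x,\qquad\quad
(\mathrm C_s)\ \ D_s\le S-6q.
\]
The first condition in \eqref{eq:init} gives $(\mathrm A_0)$, because $M_0\ge(H_0-\frac12)n\alpha\ge n/x^2$. The second condition is exactly $(\mathrm C_0)$.

\smallskip\noindent
\emph{$(\mathrm A_s)$ implies $(\mathrm B_s)$.} We have $\lceil M_s\rceil\ge\max\{1,n/x^2\}$, so Lemma~\ref{lmm:step}(ii) and \eqref{eq:rho} give
\[
D_s^2\le3\pth{d+t+d\log(6x^2)}\le9dx=9S^2/x.
\]

\noindent
\emph{$(\mathrm B_s)$ implies $(\mathrm C_s)$.} By \eqref{eq:basic}, $3S/\sqrt x\le3S/5\le S-6q$.

\smallskip\noindent
\emph{$(\mathrm C_s)$ implies $(\mathrm A_{s+1})$.} Let $m_0=\delta n\alpha/(4k)$. Then $(d+t)/m_0\le4q^2$ because $t\le n/k$, and $\log(6n/m_0)\le\log(24q^4)\le4q^2$ because $q\ge1$. Hence \eqref{eq:rho} gives $\rho_1(m_0)\le\sqrt{24}\,q<S-D_s$. As $\rho_1$ decreases, Lemma~\ref{lmm:step}(i) forces $n_{gh}^{(s+1)}<m_0$ for all $g\ne h$. Each cluster therefore loses at most $km_0$ points and gains at most $km_0+n^{\out}$, so
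\begin{equation}\label{eq:count}
2M_{s+1}\ge(n\alpha-km_0)-(km_0+n^{\out})\ge\delta n\alpha/2.
\end{equation}
This gives $(\mathrm A_{s+1})$, since $\delta\alpha x^2\ge4$.

\smallskip
By induction, $(\mathrm B_s)$ holds for all $s\ge1$, and also for $s=0$ under the first condition in \eqref{eq:init}. Fix such an $s$. If $g\ne h$ and $m=n_{gh}^{(s+1)}\ge1$, then Lemma~\ref{lmm:step}(i) and $\sqrt d=S/x$ give
\[
\sqrt{2t+2\log(6n/m)}\ge S-D_s-\sqrt d\ge\pth{1-4/\sqrt x}S>0.
\]
Solving for $m$ and summing over the pairs $g\ne h$, we obtain
\[
\ell(\hat z^{(s+1)},z)\le6k^2\exp\sth{t-\frac{8S^2}{x}-\frac12\pth{1-\frac8{\sqrt x}}S^2}.
\]
Finally $\log(6k^2)+t\le x+dx\le2S^2/x$ by \eqref{eq:basic}, and \eqref{eq:rate} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:step}]
We use the event of Lemma~\ref{lmm:avg} below and omit the iteration superscripts.

(i) Let $\theta_g+\bar w$ be the average of the $n_{gh}$ points of cluster $g$ that receive label $h$. These points lie in the convex set $\{y:\|y-\hat\theta_h\|\le\|y-\hat\theta_g\|\}$, and so does their average. By the triangle inequality,
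\[
2S-D_s-\|\bar w\|\le\|\theta_g+\bar w-\hat\theta_h\|\le\|\theta_g+\bar w-\hat\theta_g\|\le D_s+\|\bar w\|.
\]
Thus $S-D_s\le\|\bar w\|\le\rho_1(n_{gh})$.

(ii) Fix $g$, and put $v=\hat\theta_g-\theta_g$ and $m=\lceil M_s\rceil$. Consider a coordinate $j$ with $v_j\ge0$. At most $n_g/2$ points of the estimated cluster lie strictly below its median in this coordinate. So at least $n_{gg}-n_g/2\ge M_s$ of its correct points satisfy $w_{ij}\ge v_j$. Let $B_j\subseteq[n]$ index $m$ of them. If $v_j<0$, choose in the same way $m$ indices with $w_{ij}\le v_j$. In both cases $|v_j|\le|\frac1m\sum_{i\in B_j}w_{ij}|$. Hence $\|v\|\le\rho_d(m)$.
\end{proof}

\begin{remark}[Dependence on $\delta$ and $\alpha$]
From a constant-accuracy start, the same argument needs only a logarithmic dependence on $\delta$ and $\alpha$. Take any $t\ge d\log(24k/(\delta\alpha))$, and assume $S\ge8\sqrt t$, $\Lambda_0\le\frac14$ and $n^{\out}\le n\alpha(1-\delta)$. By \eqref{eq:rho}, $\rho_1(m)\le\rho_d(m)\le3\sqrt t$ for all integers $m\in[m_0,n]$. If $D_s\le S/2$, then Lemma~\ref{lmm:step}(i) again gives \eqref{eq:count}, and Lemma~\ref{lmm:step}(ii) gives $D_{s+1}\le3\sqrt t\le S/2$. Solving (i) as above and using $6k^2\le e^t$, we find that with probability at least $1-2e^{-t}$, for all $s\ge2$,
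\[
\ell(\hat z^{(s)},z)\le6k^2e^{t-(S-4\sqrt t)^2/2}\le\exp\sth{-\tfrac12\big(1-8\sqrt t/S\big)S^2}.
\]
\end{remark}

\section{Technical results}\label{app:tech}

\begin{lemma}[Subset averages]\label{lmm:avg}
For sets $B_1,\dots,B_d\subseteq[n]$ of a common size $m\ge1$, let $\bar w\in\reals^d$ have coordinates $\bar w_j=\frac1m\sum_{i\in B_j}w_{ij}$. With probability at least $1-2e^{-t}$, for all $m$ and all such sets,
\[
\|\bar w\|\le\rho_d(m),\qquad\text{and}\qquad\|\bar w\|\le\rho_1(m)\ \text{ if }B_1=\dots=B_d.
\]
\end{lemma}

\begin{proof}
Fix the sets and $a\in\reals^d$. We have $\langle a,\sqrt m\,\bar w\rangle=\sum_i\langle b_i,w_i\rangle$, where $b_{ij}=a_j\mathbf 1_{\{i\in B_j\}}/\sqrt m$, and $\sum_i\|b_i\|^2=\|a\|^2$. By \eqref{eq:subg} and the independence of the vectors $w_i$, Lemma~\ref{lmm:tail} applies to $\sqrt m\,\bar w$. With $u=t+pm\log(6n/m)$ it gives
\[
\PP\big[\|\bar w\|>\rho_p(m)\big]\le e^{-t}\pth{\frac m{6n}}^{pm}.
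\]
There are $\binom nm^p\le(en/m)^{pm}$ choices of sets, with $p=d$ for the first claim and $p=1$ for the second. Each claim therefore fails with probability at most $e^{-t}\sum_{m\ge1}(e/6)^{pm}\le e^{-t}$.
\end{proof}

\begin{lemma}[{\cite{HKZ}}]\label{lmm:tail}
If a random vector $X\in\reals^d$ satisfies $\EE\,e^{\langle a,X\rangle}\le e^{\|a\|^2/2}$ for all $a$, then $\PP[\|X\|>\sqrt d+\sqrt{2u}]\le e^{-u}$ for all $u>0$.
\end{lemma}

\begin{proof}
Put $y=\sqrt d+\sqrt{2u}$ and $\lambda=1-\sqrt d/y\in(0,1)$. Let $\xi$ be a standard Gaussian vector independent of $X$. Using $-\log(1-\lambda)\le\lambda/(1-\lambda)$ in the last step,
\[
\EE\,e^{\lambda\|X\|^2/2}=\EE\,e^{\sqrt\lambda\langle\xi,X\rangle}\le\EE\,e^{\lambda\|\xi\|^2/2}=(1-\lambda)^{-d/2}\le e^{\lambda y\sqrt d/2}.
\]
Markov's inequality gives $\PP[\|X\|>y]\le e^{-\lambda y(y-\sqrt d)/2}=e^{-u}$.
\end{proof}

\end{document}
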